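\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Mlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathrm U}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[Non-transitive normal holonomy in complex hyperbolic space]
{Complex hyperbolic submanifolds with non-transitive normal holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
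We classify the full complex submanifolds of $\C H^n$ whose normal holonomy is not transitive, with no assumption on relative nullity or completeness. Locally they are obtained from Mok's characteristic varieties and from submanifolds with transitive normal holonomy by two constructions: joins, and cylinders with vertex at infinity. This determines all normal holonomy representations in $\C H^n$, and shows that the normal holonomy group is always connected. A complete full submanifold has transitive normal holonomy unless it is a cylinder over a product. The case of zero relative nullity is a theorem of Casta\~neda-Montoya and Olmos, of which we obtain a new proof. The main step is to show that a non-transitive irreducible factor of the normal bundle spans a positive definite subspace of $\C^{n,1}$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Olmos \cite{Ol}, the non-trivial part of the restricted normal holonomy of a submanifold of a real space form is an $s$-representation, that is, the isotropy representation of a semisimple symmetric space (see \cite{BCO}). For full complex submanifolds of complex space forms it is a Hermitian $s$-representation. This is due to Alekseevsky and Di Scala \cite{AD} in the irreducible case and to Di Scala and Vittone \cite{DV1} in general. In codimension $k$ the group is therefore either $\U_k$ or non-transitive on the unit sphere, and one would like to know, as in Berger's theorem, which submanifolds fall under the second alternative. In $\C^n$ and $\C P^n$ the answer was given by Console, Di Scala and Olmos \cite{CDO} for complete submanifolds, and by Di Scala and Vittone \cite{DV2} without completeness.

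For $\C H^n$, Casta\~neda-Montoya and Olmos \cite{CO} proved that {\it a full complex submanifold with zero index of relative nullity has transitive normal holonomy}. They also pointed out that joins have positive nullity and reducible normal holonomy. Unlike in $\C P^n$, completeness does not force the nullity to vanish, so their theorem leaves open the complete case as well as the local one. In this article we settle both.

Submanifolds are connected, immersed and complex, and dimensions are complex. We regard $\C H^n$ as the set of negative lines of $\C^{n,1}$. Three constructions are needed.

\smallskip
\noindent{\it Joins.} Let $\C^{n,1}=V_0\oplus V_1\oplus\dots\oplus V_s$ be an orthogonal decomposition with $V_0\simeq\C^{m,1}$, $m\geq0$. Given submanifolds $\bar N_0\subset\C H^m\subset\PP(V_0)$ and $\bar N_i\subset\PP(V_i)$, $i\geq 1$, the join $J(\bar N_0,\dots,\bar N_s)$ consists of the negative lines $[x_0+\dots+x_s]$ with $[x_i]\in\bar N_i$ for all $i$. Here $\C H^0$ is a point.

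\smallskip
\noindent{\it Cylinders.} Realize $\C H^m$ as the Siegel domain $\{(a,u)\in\C\times\C^{m-1}:2\,\mathrm{Re}\,a>|u|^2\}$. The cylinder over a submanifold $P\subset\C^{m-1}$ is $C(P)=\{(a,u)\in \C H^m:u\in P\}$. It is a union of complex geodesics with a common point at infinity.

\smallskip
\noindent{\it Mok varieties.} Let $V'$ be the space of an irreducible Hermitian $s$-representation of rank $\rho\geq3$, with an invariant Hermitian product, and let $1\leq j\leq\rho-2$. The lines spanned by elements of rank $j$ form a submanifold of $\PP(V')$, the smooth part of Mok's $j$-th characteristic variety. We call it a {\it Mok variety}. The simplest one is the Veronese surface in $\PP(\Sym^2\C^3)$.

\begin{theorem}\label{thm:local}
Let $\bar N$ be a full complex submanifold of $\C H^n$ of positive codimension. Then every point of $\bar N$ has a neighbourhood which is an open subset of a join $J(\bar N_0,\bar N_1,\dots,\bar N_s)$, $s\geq0$, with the following properties.
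\begin{enumerate}
\item For $i\geq1$, $\bar N_i\subset\PP(V_i)$ is a Mok variety, or a full submanifold of positive codimension with transitive normal holonomy.
\item $\bar N_0\subset\C H^m$ is one of the following:
\begin{enumerate}
\item[(a)] the whole of $\C H^m$;
\item[(b)] a full submanifold of positive codimension with transitive normal holonomy;
\item[(c)] a cylinder $C(P_1\times\dots\times P_t)$, $t\geq2$, where each $P_j\subset\C^{m_j}$ is full, of positive codimension, and has transitive normal holonomy.
\end{enumerate}
\end{enumerate}
Conversely, every such join is full. Its normal holonomy representation is the product of those of $\bar N_0,\dots,\bar N_s$, where $\bar N_0$ is omitted in case {\rm(a)} and replaced by $P_1,\dots,P_t$ in case {\rm(c)}.

Moreover, the normal holonomy group of $\bar N$ is connected, whether or not $\bar N$ is simply connected.
\end{theorem}

\begin{theorem}\label{thm:complete}
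Let $\bar N$ be a complete full complex submanifold of $\C H^n$ of codimension $k>0$, with normal holonomy group $\Phi$. Then exactly one of the following holds.
\begin{enumerate}
\item $\Phi=\U_k$.
\item The universal cover of $\bar N$ is a cylinder $C(P_1\times\dots\times P_t)$, $t\geq2$, where the $P_j\subset\C^{m_j}$ are complete full submanifolds of codimension $k_j>0$ with transitive normal holonomy. In this case $\Phi=\U_{k_1}\times\dots\times\U_{k_t}$.
\end{enumerate}
Every cylinder as in {\rm(2)} is complete, and all values of $k_1,\dots,k_t$ occur.
\end{theorem}

\begin{cor}\label{cor:main}
Let $\bar N$ be as in Theorem \ref{thm:local}, and let $\mu$ be the minimum of its index of relative nullity.
\begin{enumerate}[(i)]
\item At most $\mu$ of the irreducible factors of the normal holonomy are non-transitive, and this bound is sharp. If $\mu=0$, there is only one factor.
\item The normal holonomy is irreducible and non-transitive if and only if $\bar N$ is locally the join of a totally geodesic $\C H^m$, $m\geq0$, with a Mok variety.
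\item The normal holonomy representations of full complex submanifolds of complex hyperbolic spaces are exactly the finite products of the following ones:
\begin{gather*}
\U_k\text{ on }\C^k\ (k\geq1),\qquad \mathrm S(\U_p\times\U_q)\text{ on }\C^p\otimes\C^q\ (p,q\geq2),\\
\U_p\text{ on }\Sym^2\C^p\ (p\geq2),\qquad \U_p\text{ on }\Lambda^2\C^p\ (p\geq4),\qquad \mathrm{SO}_2\times\mathrm{SO}_{10}\text{ on }\C^{10}.
\end{gather*}
\end{enumerate}
\end{cor}

The case $\mu=0$ of (i) is the main theorem of \cite{CO}. Two new phenomena appear as soon as $\mu=1$. The join of a point with the Veronese surface is a threefold of $\C H^6$ with irreducible non-transitive normal holonomy. The cylinder over a product of two parabolas is a complete threefold of $\C H^5$ with normal holonomy $\U_1\times\U_1$, which is not a non-trivial join. Fullness is only a normalization; see Remark \ref{rem:nonfull}.

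As in \cite{CDO,CO}, we lift the submanifold to a cone. From that point on the method is different, and uses neither holonomy tubes nor the theorem of \cite{CO}. Following Calabi \cite{Ca}, we polarize the metric of the normal bundle. The resulting kernel takes values in the complexified holonomy group. This implies that the irreducible factors of the normal bundle span mutually orthogonal subspaces of $\C^{n,1}$, a Lorentzian counterpart of Di Scala's splitting theorem \cite{Di}. The essential point is that the span of a non-transitive factor is positive definite. We prove it with Jordan triple systems, which were brought into this subject in \cite{DV2}. Such a factor then splits off as a Euclidean cone, and the projective classification of \cite{DV2} identifies it.

Section 2 recalls the results that we use and introduces the polarized metric. Section 3 treats the lift to $\C^{n,1}$ and the spans of the factors of its normal bundle. Section 4 is devoted to Main Lemma \ref{lem:main}, on the definiteness of these spans. The theorems are proved in Section 5.

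\section{Preliminaries and basic facts}

Hermitian forms are linear in the first variable, and ${}^*$ denotes the adjoint with respect to them. We write $S^1$ for the group of unit scalars. All our connections are real analytic, so their restricted holonomy does not change on passing to a connected open subset \cite[Ch.~II, \S10]{KN}.

\subsection{Normal holonomy in complex space forms}

\begin{theorem}[\cite{AD}, {\cite[Theorem 2]{DV1}}]\label{thm:srep}
The restricted normal holonomy group of a full complex submanifold of $\C^n$, $\C P^n$ or $\C H^n$ acts as the isotropy representation of a Hermitian symmetric space without flat factor.
\end{theorem}

Thus the normal space and the group split as
\begin{equation}\label{eq:factors}
E=E_1\oplus\dots\oplus E_r,\qquad \Phi=K_1\times\dots\times K_r,
\end{equation}
where $K_i\subset\U(E_i)$ is an irreducible Hermitian $s$-representation. In particular, $\Phi$ is compact and contains $S^1$. If $K_i$ has rank one, it equals $\U(E_i)$. Otherwise it is non-transitive.

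\begin{theorem}[{\cite[Theorem 2 and Corollary 1.1]{DV2}}]\label{thm:DV}
A full complex submanifold of $\C P^n$ has irreducible non-transitive restricted normal holonomy if and only if it is an open subset of a Mok variety. The representations that arise in this way are exactly those listed in Corollary \ref{cor:main}{\rm(iii)} other than $\U_k$ on $\C^k$.
\end{theorem}

\subsection{Hermitian Jordan triple systems}\label{sec:JTS}

Let $K\subset\U(E)$ be an irreducible Hermitian $s$-representation of rank at least two. Let $G\subset\mathrm{GL}(E)$ be its complexification, with Lie algebra $\g$. Then $E$ is a simple positive Hermitian Jordan triple system. The following facts are standard; see \cite[\S\S2--5]{Lo} and \cite[Ch.~IV]{FK}.

\smallskip
(J1) The triple product $\{x,y,z\}$ is symmetric and bilinear in $x,z$, and antilinear in $y$. The operators $x\bx y=\{x,y,\cdot\}$ span $\g$. They satisfy $(x\bx y)^*=y\bx x$ and
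\[
[D,x\bx y]=(Dx)\bx y-x\bx(D^*y),\qquad D\in\g.
\]

(J2) A tripotent is an element $e\neq0$ with $\{e,e,e\}=e$. The eigenspaces of $e\bx e$ give the orthogonal Peirce decomposition $E=E^1(e)\oplus E^{1/2}(e)\oplus E^0(e)$. One has $\{E^i,E^j,E^k\}\subset E^{i-j+k}$, and $e\bx\eta=\eta\bx e=0$ for $\eta\in E^0(e)$. The tripotent is {\it minimal} if $E^1(e)=\C e$. Both $E$ and $E^0(e)$ are spanned by minimal tripotents of $E$. After rescaling the triple product, all minimal tripotents have length one.

\smallskip
(J3) For each minimal tripotent $e_1$ there is a minimal tripotent $e_2\in E^0(e_1)$. We call $e_1,e_2$ an {\it orthogonal pair}; the relation is symmetric. The joint eigenspaces of $e_1\bx e_1$ and $e_2\bx e_2$ give an orthogonal decomposition
\begin{equation}\label{eq:Peirce}
E=\C e_1\oplus\C e_2\oplus E_{12}\oplus E_{10}\oplus E_{20}\oplus E_{00},
\end{equation}
with respective pairs of eigenvalues $(1,0)$, $(0,1)$, $(\frac12,\frac12)$, $(\frac12,0)$, $(0,\frac12)$, $(0,0)$.

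\smallskip
(J4) The sum of the first three spaces in \eqref{eq:Peirce} is the complexification of a simple Euclidean Jordan algebra of rank two. Hence $d=\dim E_{12}\geq1$, and $E_{12}$ has an orthogonal basis $b_1,\dots,b_d$, $|b_l|^2=2$, with the following property. For $b=b_l$, the span of $e_1,b,e_2$ is a subsystem isomorphic to the symmetric $2\times2$ matrices with product $\frac12(xy^*z+zy^*x)$, by
\[
e_1\mapsto\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
e_2\mapsto\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
The matrices of rank one correspond to multiples of minimal tripotents of $E$.

\begin{lemma}\label{lem:JTS}
Let $e_1,e_2$ be an orthogonal pair and let $b$ be one of the $b_l$.
\begin{enumerate}[(i)]
\item If $\sum_j\xi_j\bx\eta_j=0$, then $\sum_j\la D\xi_j,\eta_j\ra=0$ for all $D\in\g$.
\item $e_1\bx b=b\bx e_2$, \ $b\bx e_1=e_2\bx b$, \ and \ $b\bx b=e_1\bx e_1+e_2\bx e_2$.
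\item If $D\in\g$ is self-adjoint, positive semi-definite, and vanishes on $\C e_1\oplus E^0(e_1)$, then $D=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operators $x\bx y$ span $\g$, and by (J1)
\[
\la(x\bx y)\xi,\eta\ra=\la(\xi\bx y)x,\eta\ra=\la x,(y\bx\xi)\eta\ra=\la x,(\eta\bx\xi)y\ra=\la(\xi\bx\eta)x,y\ra.
\]

(ii) For $\zeta\in\C$, the elements $x=e_1+\zeta b+\zeta^2e_2$ and $y=\bar\zeta^2e_1-\bar\zeta b+e_2$ are matrices of rank one with $\{x,x,y\}=0$. By (J2), $x\bx y=0$ on all of $E$. The three identities are the coefficients of $\zeta$, $\zeta^3$ and $\zeta^2$.

(iii) By (J1), $\ker D$ is closed under the triple product. By (i) and (ii), $\la Db,b\ra=\la De_1,e_1\ra+\la De_2,e_2\ra=0$. Hence $E_{12}\subset\ker D$, and it remains to consider $y\in E_{10}$. Since $\{b,e_2,b\}=e_1$ and $\{e_2,b,e_1\}=\frac12b$, we have
\[
[b\bx e_2,b\bx e_1]=e_1\bx e_1-\tfrac12\,b\bx b=\tfrac12(e_1\bx e_1-e_2\bx e_2).
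\]
Apply this to $y$. As $\{b,e_2,y\}=(y\bx e_2)b=0$, we obtain $y=4\{b,e_2,\{b,e_1,y\}\}$. Now $\{b,e_1,y\}\in E^0(e_1)$ by (J2). So $y$ is a triple product of elements of $\ker D$.
\end{proof}

\subsection{The polarized metric of the normal bundle}\label{sec:polar}

Let $V$ be a complex vector space with a non-degenerate Hermitian form, and let $N\subset V$ be a submanifold with positive definite normal spaces. Fix $p\in N$ and put $T=T_pN$, $E=\nu_pN$. Near $p$ we can write
\[
N=\{p+z+F(z)\},\qquad F(0)=0,\quad F'(0)=0,
\]
where $F$ is a holomorphic map from a neighbourhood of $0\in T$ to $E$. The map
\[
\phi_z:E\to V,\qquad \phi_z\xi=\xi-F'(z)^*\xi,
\]
is an isomorphism onto the normal space at $p+z+F(z)$, and it is antiholomorphic in $z$. Define
\begin{equation}\label{eq:H}
H(z,w)=\phi_z^*\phi_w=I+F'(z)F'(w)^*\in\mathrm{End}(E).
\end{equation}
Then $H(z,0)=H(0,w)=I$. Kernels of this kind are familiar from \cite{Ca} and \cite{CD}. In the frame $\phi$, the normal connection is $\mathrm d+h^{-1}\phi^*\mathrm d\phi=\mathrm d+h^{-1}\bar\partial h$, where $h(z)=H(z,z)$.

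\begin{lemma}\label{lem:kernel}
Let $K\subset\U(E)$ be a compact group containing the restricted normal holonomy group of $N$ at $p$, and let $G$ be its complexification. Then $H(z,w)\in G$ for all $z,w$ near $0$. If $E'\subset E$ is $K$-invariant, then $z\mapsto\phi_z(E')$ is a parallel subbundle of $\nu N$.
\end{lemma}

\begin{proof}
Let $\theta_0\in E^{\otimes i}\otimes(E^*)^{\otimes j}$ be $K$-invariant. It extends to a parallel tensor near $p$, with components $\theta(z)$ in the frame $\phi$. Parallelism means that $\partial\theta=0$ and $\bar\partial(h\cdot\theta)=0$. Thus $\theta$ is antiholomorphic and $\tilde\theta=h\cdot\theta$ is holomorphic.

The function $H(z,w)\cdot\theta(w)-\tilde\theta(z)$ is holomorphic in $z$, antiholomorphic in $w$, and zero for $z=w$. So it vanishes identically. Setting $z=0$ and then $w=0$ gives $\theta\equiv\tilde\theta\equiv\theta_0$. Hence $H(z,w)$ fixes $\theta_0$.

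The reductive group $G$ is the subgroup of $\mathrm{GL}(E)$ that fixes all its invariant tensors \cite[Proposition 3.1]{De}. This proves the first assertion. For the second, take $\theta_0$ to be the orthogonal projection onto $E'$.
\end{proof}

\section{The lift to $\C^{n,1}$ and the spans of its normal spaces}

Let $\bar N\subset\C H^n$ be a submanifold. Its {\it lift} $N\subset V=\C^{n,1}$ consists of the non-zero vectors $x$ with $[x]\in\bar N$. The position vector $x$ lies in the nullity space of $N$ at $x$, whose dimension exceeds that of $\bar N$ by one. Moreover, $\bar N$ is full if and only if $N$ spans $V$ (see \cite[Section 3]{CO}).

The normal space $\nu_xN\subset x^\perp$ is positive definite and depends only on $[x]$. So $\nu N$ descends to a Hermitian bundle with connection $\E$ over $\bar N$. If $\mathcal L$ is the tautological line bundle, then
\begin{equation}\label{eq:twist}
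\nu\bar N=\mathcal L^*\otimes\E
\end{equation}
as Hermitian bundles with connection. Indeed, both sides are the holomorphic bundle $\mathrm{Hom}(\mathcal L,V/TN)$ with the same metric and its Chern connection. Therefore the holonomy groups of $\nu\bar N$ and $\E$ coincide after multiplication by $S^1$, and so do the restricted ones. The same is true for submanifolds of $\C P^n$ and their lifts to $\C^{n+1}$.

\smallskip
From now on $\bar N$ is full and of positive codimension. Fix $p\in N$, identify $\nu_{[p]}\bar N$ with $E=\nu_pN$, and write the restricted normal holonomy group $\Phi$ of $\bar N$ as in \eqref{eq:factors}. Since $S^1\subset\Phi$,
\begin{equation}\label{eq:PhiE}
\Phi=S^1\cdot\mathrm{Hol}^0(\E).
\end{equation}
In particular, Lemma \ref{lem:kernel} applies to $N$ with $K=\Phi$.

\begin{lemma}\label{lem:spans}
The subspaces $E_i$ extend to parallel subbundles $\E_i$ of $\E$, defined on all of $\bar N$. Their fibres span pairwise orthogonal subspaces $W_1,\dots,W_r$ of $V$. Each $W_i$ is already spanned by the fibres of $\E_i$ over any non-empty open set.
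\end{lemma}

\begin{proof}
By \eqref{eq:PhiE}, $E_i$ extends to a parallel subbundle $\E_i$ over the universal cover of $\bar N$. By Lemma \ref{lem:kernel} it is real analytic, so its span $W_i$ is the span over any non-empty open set. Near $p$ its fibres are the spaces $\phi_z(E_i)$. For $\xi\in E_i$ and $\eta\in E_j$, $i\neq j$, we have
\[
\la\phi_w\xi,\phi_z\eta\ra=\la H(z,w)\xi,\eta\ra=0,
\]
because $H(z,w)$ lies in the complexification of $\Phi$ and so preserves $E_i$. Hence $W_i\perp W_j$. Since $\E$ is positive definite, it follows that $\E_i=\E\cap W_i$. So $\E_i$ descends to $\bar N$.
\end{proof}

The next two lemmas recognize products and cylinders.

\begin{lemma}\label{lem:product}
Let $V=\bigoplus V_i$ be an orthogonal sum of non-degenerate Hermitian spaces. Let $M\subset V$ be a submanifold such that $\nu_xM=\bigoplus(\nu_xM\cap V_i)$ for all $x$. Then, near each point, $M$ is a product of submanifolds $M_i\subset V_i$.
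\end{lemma}

\begin{proof}
We have $T_xM=\bigoplus(T_xM\cap V_i)$. The dimensions of the summands are upper semicontinuous with constant sum, hence constant. So the projection of $M$ to $V_i$ has constant rank, and its image is locally a submanifold $M_i$. Finally, $M\subset\prod M_i$ and both have the same dimension.
\end{proof}

Let $\lambda,\lambda'\in V$ be null vectors with $\la\lambda,\lambda'\ra=-1$, and let $Z=\{\lambda,\lambda'\}^\perp\simeq\C^{n-1}$. The map $(a,u)\mapsto[a\lambda+u+\lambda']$, $u\in Z$, identifies the Siegel domain with $\C H^n$.

\begin{lemma}\label{lem:cyl}
A submanifold of $\C H^n$ is locally an open subset of a cylinder $C(P)$, $P\subset Z$, if and only if $\lambda$ is everywhere tangent to its lift. In that case, the projection $\lambda^\perp\to Z$ along $\lambda$ identifies $\E$, as a Hermitian bundle with connection, with the pull-back of $\nu P$. The cylinder is full if and only if $P$ is full.
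\end{lemma}

\begin{proof}
The vector $\lambda$ is tangent to the lift exactly when $\partial/\partial a$ is tangent to the submanifold. This gives the first assertion. At $x=a\lambda+u+\lambda'$, the tangent space of the lift is $\C\lambda\oplus\C x\oplus T_uP$, and the normal space is
\[
\{\xi+\la\xi,u\ra\lambda:\xi\in\nu_uP\}.
\]
The projection $\lambda^\perp\to Z$ is linear and preserves the Hermitian form. So it preserves $\la\xi,\eta\ra$ and $\la\mathrm d\xi,\eta\ra$ for normal fields $\xi,\eta$, which proves the second assertion. The lift of $C(P)$ spans the same subspace as $\lambda$ and the vectors $u+\lambda'$, $u\in P$. This proves the third.
\end{proof}

\section{The non-transitive factors}

We keep the notation of Section 3.

\begin{Mlemma}\label{lem:main}
If $K_i$ is not transitive on the unit sphere of $E_i$, then $W_i$ is positive definite.
\end{Mlemma}

The proof occupies this section. By Lemma \ref{lem:spans} we may move the base point. We choose $p$ so that the map $x\mapsto(\E_i)_{[x]}$, from $N$ to the Grassmannian, has constant rank near $p$. Write $N$ as a graph as in \S\ref{sec:polar}.

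Only the $i$-th factor will matter. So, in this section, $F$ denotes the $E_i$-component of the graph function, and we write $E,K,W$ for $E_i,K_i,W_i$. We use the notation of \S\ref{sec:JTS} for $K$. By Lemmas \ref{lem:kernel} and \ref{lem:spans},
\begin{equation}\label{eq:inG}
H(z,w)=I+F'(z)F'(w)^*\in G,
\end{equation}
and $W$ is spanned by the vectors $\xi-F'(z)^*\xi$, with $\xi\in E$ and $z$ in any neighbourhood of $0$. By the choice of $p$, the map $z\mapsto F'(z)$ has constant rank near $0$.

\subsection{The shape operators}

Let $\alpha=F''(0)$ and $\alpha_X=\alpha(X,\cdot):T\to E$. Put $A_\xi Y=\alpha_Y^*\xi$. This is linear in $\xi$ and antilinear in $Y$, and
\[
\la\alpha(X,Y),\xi\ra=\la X,A_\xi Y\ra=\la Y,A_\xi X\ra.
\]
It follows that $(A_\xi A_\eta)^*=A_\eta A_\xi$ and $\ker A_\xi=(\mathrm{im}\,A_\xi)^\perp$. Let
\[
\mathcal N=\{X\in T:\alpha_X=0\},\qquad \D_\xi=\mathrm{im}\,A_\xi,\qquad \D=\textstyle\sum_\xi\D_\xi=\mathcal N^\perp.
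\]
The negative vector $p$ belongs to $\mathcal N$. Hence {\it $\D$ is positive definite}, $T=\D\oplus\mathcal N$, and $\mathcal N$ is non-degenerate. Moreover, $A_\xi$ is bijective on $\D_\xi$, and $A_\xi^2$ is positive definite there.

Write $F_\eta=\la F,\eta\ra$, and let $\partial_X$ be the derivative in the constant direction $X\in T$.

\begin{lemma}\label{lem:transfer}
If $\sum_j\xi_j\bx\eta_j=0$, then $\sum_jA_{\xi_j}A_{\eta_j}=0$, and
$\sum_j\partial_{A_{\xi_j}Y}F_{\eta_j}\equiv0$ for all $Y\in T$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:inG} at $w=0$ in the direction $Y$ gives
\begin{equation}\label{eq:ing}
F'(z)\alpha_Y^*\in\g.
\end{equation}
The second identity is Lemma \ref{lem:JTS}(i) for this operator. Differentiating it at $z=0$ in the direction $X$, we get $\sum_j\la X,A_{\eta_j}A_{\xi_j}Y\ra=0$. The first identity follows by taking adjoints.
\end{proof}

\begin{lemma}\label{lem:support}
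Let $e$ be a minimal tripotent. Then $\partial_XF_e\equiv0$ for all $X\in\D\cap\D_e^\perp$.
\end{lemma}

\begin{proof}
Let $\D'$ be the sum of the $\D_\eta$ with $\eta\in E^0(e)$. Since $\eta\bx e=0$, Lemma \ref{lem:transfer} shows that $\D'\perp\D_e$ and that $\partial_XF_e\equiv0$ for $X\in\D'$. So it suffices to prove that $\D=\D_e\oplus\D'$.

Let $X\in\D$ be orthogonal to both summands. Then $A_\xi X=0$ for $\xi\in\C e\oplus E^0(e)$. The operator $D=\alpha_X\alpha_X^*$ belongs to $\g$, by differentiation of \eqref{eq:ing}. It is positive semi-definite, since $\la D\xi,\xi\ra=|A_\xi X|^2$, and it vanishes on $\C e\oplus E^0(e)$. By Lemma \ref{lem:JTS}(iii), $D=0$. Thus $X\in\mathcal N\cap\D=\{0\}$.
\end{proof}

Fix an orthogonal pair $e_1,e_2$. We write $A_j,\D_j,F_j$ for $A_{e_j},\D_{e_j},F_{e_j}$. Observe that $\D_1\perp\D_2$.

\begin{lemma}\label{lem:sigma}
Let $b$ be one of the vectors $b_l$ of {\rm(J4)}. Then $\D_b=\D_1\oplus\D_2$, and there is a linear isomorphism $\sigma:\D_1\to\D_2$ such that, for all $Y\in\D_1$,
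\begin{equation}\label{eq:sigma}
A_bA_1Y=A_2^2\sigma Y,\qquad \partial_YF_1=\partial_{\sigma Y}F_b,\qquad \partial_YF_b=\partial_{\sigma Y}F_2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:JTS}(ii) and \ref{lem:transfer},
\[
A_1A_b=A_bA_2,\qquad A_bA_1=A_2A_b,\qquad A_b^2=A_1^2+A_2^2.
\]
So $\D_b=\D_1\oplus\D_2$, and $A_b$ interchanges $\D_1$ and $\D_2$ bijectively. Define $\sigma=A_bA_1^{-1}=A_2^{-1}A_b$ on $\D_1$. It is complex linear and satisfies the first identity.

Write $Y=A_bX$ with $X\in\D_2$, so that $\sigma Y=A_2X$. The second identity is then Lemma \ref{lem:transfer} for the relation $b\bx e_1=e_2\bx b$. Next write $Y=A_1Y'$ with $Y'\in\D_1$, so that $\sigma Y=A_bY'$. The third identity is Lemma \ref{lem:transfer} for $e_1\bx b=b\bx e_2$.
\end{proof}

\subsection{The third order terms}

From \eqref{eq:sigma} we obtain, for $Y,Y'\in\D_1$,
\begin{equation}\label{eq:second}
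\partial_Y\partial_{Y'}F_1=\partial_{\sigma Y}\partial_{Y'}F_b=\partial_{\sigma Y}\partial_{\sigma Y'}F_2.
\end{equation}
By Lemma \ref{lem:support}, the right-hand side is constant in the directions of $\D_1$. Using that lemma again for $F_1$, we see that all third derivatives of $F_1$ in directions of $\D$ vanish identically. The minimal tripotent $e_1$ was arbitrary, and such elements span $E$. So the same is true for $F$. Hence, for small $X\in\D$, Taylor's formula reduces to
\begin{equation}\label{eq:Taylor}
F'(X)=\alpha_X+q_X,\qquad q_X:=\tfrac12F'''(0)(X,X,\cdot).
\end{equation}
Here $\alpha_X$ vanishes on $\mathcal N$ and $q_X$ vanishes on $\D$. Equivalently, $\alpha_X^*E\subset\D$ and $q_X^*E\subset\mathcal N$.

For $\xi\in E$, let $R(\xi)\subset\mathcal N$ be the span of the vectors $q_X^*\xi$, $X\in\D$. By polarization, it is spanned by the vectors that represent the linear forms $v\mapsto\partial_v\partial_X\partial_YF_\xi(0)$ on $\mathcal N$, where $X,Y\in\D$. If $\xi$ is a minimal tripotent, it is enough to take $X,Y\in\D_\xi$, by Lemma \ref{lem:support}. Differentiating \eqref{eq:second} along $\mathcal N$ gives
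\begin{equation}\label{eq:q12}
q_Y^*e_1=q_{\sigma Y}^*e_2,\qquad Y\in\D_1.
\end{equation}
Thus $R(e_1)=R(e_2)$, and this holds for every orthogonal pair. Put $R=R(e_1)$.

\begin{lemma}\label{lem:R}
$R(\xi)\subset R$ for all $\xi\in E$.
\end{lemma}

\begin{proof}
The vectors $\xi$ with this property form a subspace. It contains every minimal tripotent in $E^0(e_1)$ or $E^0(e_2)$, hence $E^0(e_1)+E^0(e_2)$. By \eqref{eq:Peirce}, it remains to treat $\xi=b=b_l$.

We have $b=f_+-f_-$, where $f_\pm=\frac12(e_1\pm b+e_2)$ are minimal tripotents with $\D_{f_\pm}\subset\D_1\oplus\D_2$. By Lemma \ref{lem:support}, $\partial_XF_b\equiv0$ if $X\in\D$ is orthogonal to $\D_1\oplus\D_2$. Together with \eqref{eq:sigma}, this shows that for every $X\in\D$ there are $X',X''\in\D$ with $\partial_XF_b=\partial_{X'}F_1+\partial_{X''}F_2$. Hence $R(b)\subset R(e_1)+R(e_2)=R$.
\end{proof}

\begin{lemma}\label{lem:positive}
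$R$ is positive definite.
\end{lemma}

\begin{proof}
Let $X\in\D_2$, $Y\in\D_1$ be small, and put $L=\alpha_X\alpha_Y^*$. By \eqref{eq:inG} and \eqref{eq:Taylor}, for small real $\tau$,
\[
H(\tau X,Y)=I+\tau L+\tau^2q_Xq_Y^*\in G.
\]
Taking the logarithm, we find that $L$ and $q_Xq_Y^*-\frac12L^2$ belong to $\g$. Since $e_1\bx e_2=0$, Lemma \ref{lem:JTS}(i) gives
\[
\la q_Y^*e_1,q_X^*e_2\ra=\tfrac12\la Le_1,L^*e_2\ra.
\]
By the same lemma, $Le_1\perp E^0(e_1)$ and $L^*e_2\perp E^0(e_2)$. So, by \eqref{eq:Peirce}, only the $E_{12}$-components contribute, and
\[
\la Le_1,L^*e_2\ra=\tfrac12\sum_{l=1}^d\la Le_1,b_l\ra\la Lb_l,e_2\ra.
\]
Let $\sigma_l$ be the isomorphism of Lemma \ref{lem:sigma} for $b_l$. The relation $b_l\bx e_2=e_1\bx b_l$ and \eqref{eq:sigma} give
\[
\la Lb_l,e_2\ra=\la Le_1,b_l\ra=\la X,A_{b_l}A_1Y\ra=\la A_2^2X,\sigma_lY\ra.
\]
Therefore
\begin{equation}\label{eq:key}
\la q_Y^*e_1,q_X^*e_2\ra=\tfrac14\sum_{l=1}^d\la A_2^2X,\sigma_lY\ra^2.
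\end{equation}
By homogeneity, this holds for all $X\in\D_2$ and $Y\in\D_1$.

Choose an orthonormal basis $X_j$ of $\D_2$ with $A_2^2X_j=\kappa_jX_j$, $\kappa_j>0$. There are vectors $r_{jk}=r_{kj}\in\mathcal N$ such that
\[
q_X^*e_2=\sum_{j,k}\la X_j,X\ra\la X_k,X\ra\,r_{jk},\qquad X\in\D_2.
\]
Let $y=q_Y^*e_1$. Comparing coefficients in \eqref{eq:key},
\[
\la y,r_{jk}\ra=\tfrac14\,\kappa_j\kappa_k\sum_l\la X_j,\sigma_lY\ra\la X_k,\sigma_lY\ra.
\]
Hence, applying \eqref{eq:q12} to each $\sigma_l$,
\begin{equation}\label{eq:reproduce}
\sum_{j,k}\frac{\la y,r_{jk}\ra}{\kappa_j\kappa_k}\,r_{jk}=\frac14\sum_{l=1}^dq^*_{\sigma_lY}e_2=\frac d4\,y.
\end{equation}
The first and last expressions are linear in $y$, so they agree for all $y\in R$. Taking the product with $y$,
\[
\frac d4\,\la y,y\ra=\sum_{j,k}\frac{|\la y,r_{jk}\ra|^2}{\kappa_j\kappa_k}\geq0.
\]
If equality holds, then all the $\la y,r_{jk}\ra$ vanish, and $y=0$ by \eqref{eq:reproduce}.
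\end{proof}

\begin{proof}[Proof of Main Lemma \ref{lem:main}]
The map $z\mapsto F'(z)$ has constant rank near $0$, and its differential at $0$ has kernel $\mathcal N$. By the rank theorem, each of its values at points close to $0$ is also attained at a small $X\in\D$. By \eqref{eq:Taylor} and Lemma \ref{lem:R},
\[
W\subset E\oplus\D\oplus R.
\]
This is an orthogonal sum of positive definite subspaces.
\end{proof}

\section{Joins, cylinders and completeness}

We return to the notation of Section 3. Order the factors so that $W_1,\dots,W_s$ are positive definite and $W_{s+1},\dots,W_r$ are not. Put
\[
V_i=W_i\quad(1\leq i\leq s),\qquad V_0=(V_1\oplus\dots\oplus V_s)^\perp\simeq\C^{m,1}.
\]
We write $x_i$ for the $V_i$-component of $x\in V$. By Lemmas \ref{lem:spans} and \ref{lem:product}, near each of its points $N$ is a product $N_0\times\dots\times N_s$, $N_i\subset V_i$. The normal bundle of $N_i$ corresponds to $\E_i$ if $i\geq1$, and to $\E_{s+1}\oplus\dots\oplus\E_r$ if $i=0$. Since $N$ spans $V$ and $x\in T_xN$, each $N_i$ spans $V_i$ and is tangent to its position vector field.

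\begin{lemma}\label{lem:vertex}
$x_i\neq0$ for all $x\in N$ and $1\leq i\leq s$.
\end{lemma}

\begin{proof}
Otherwise some local factor $N_i$ passes through the origin. There it is the graph, over its tangent space, of a holomorphic map $f$ with $f(0)=0$ and $f'(0)=0$. Tangency to the position vector means that $f'(z)z=f(z)$, which forces $f=0$. As $N_i$ has positive codimension, it does not span $V_i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
{\it The local structure.} For $x\in N$, the vector $x_0$ is negative and the other $x_i$ are non-zero. So, after shrinking, each $N_i$ is an open subset of the lift of a full submanifold $\bar N_i$, with $\bar N_0\subset\C H^m$ and $\bar N_i\subset\PP(V_i)$ for $i\geq1$. Thus $\bar N$ is locally an open subset of their join.

Let $1\leq i\leq s$. By \eqref{eq:twist} and \eqref{eq:PhiE}, the restricted normal holonomy group of $\bar N_i$ becomes $K_i$ after multiplication by $S^1$. It already contains $S^1$ by Theorem \ref{thm:srep}, so it equals $K_i$. Now Theorem \ref{thm:DV} gives (1).

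For $i>s$, Main Lemma \ref{lem:main} gives $K_i=\U(E_i)$. If $r=s$, we are in case (a). If $r=s+1$, we are in case (b), by the argument just used.

Assume that $t=r-s\geq2$. Each $W_i$, $i>s$, contains a vector $\lambda_i\neq0$ with $\la\lambda_i,\lambda_i\ra\leq0$, and these vectors are pairwise orthogonal. In $\C^{m,1}$ this is possible only if they are all multiples of one null vector $\lambda$. Then $\lambda$ belongs to every $W_i$ with $i>s$. As there are at least two of these spaces, $\lambda$ is also orthogonal to each of them. So $\lambda$ is tangent to $N_0$. By Lemma \ref{lem:cyl}, $\bar N_0$ is locally a cylinder over a full submanifold $P\subset Z\simeq\C^{m-1}$.

The projections of $W_{s+1},\dots,W_r$ to $Z$ are pairwise orthogonal. Enlarging one of them, we obtain an orthogonal decomposition $Z=Z_1\oplus\dots\oplus Z_t$ with $\nu P=\bigoplus(\nu P\cap Z_j)$. By Lemma \ref{lem:product}, locally $P=P_1\times\dots\times P_t$. Each $P_j\subset Z_j$ is full, and its normal bundle corresponds to $\E_{s+j}$. By \eqref{eq:PhiE} and Theorem \ref{thm:srep}, its restricted normal holonomy group is $\U(E_{s+j})$. This is case (c).

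\smallskip
{\it The converse.} The lift of a join as in the statement is an open subset of the product of the lifts, and so it spans $V$. Its normal bundle is a parallel orthogonal sum of pull-backs of the normal bundles of these lifts. In case (c), Lemma \ref{lem:cyl} splits the summand of $\bar N_0$ further into the pull-backs of the $\nu P_j$. As above, the restriction of $\Phi$ to each non-zero summand is the restricted normal holonomy group of the corresponding piece, which is irreducible. So these summands are the $E_i$ of \eqref{eq:factors}, and $\Phi$ is the asserted product.

\smallskip
{\it Connectedness.} The bundles $\E_i$ are globally defined. By \eqref{eq:twist}, it is enough to show that the full holonomy group of $\E_i$ is contained in $K_i$. This is clear if $K_i=\U(E_i)$.

Otherwise $i\leq s$, and $V_i$ is a simple Jordan triple system in which $N_i$ is an open subset of the set $\mathcal O$ of elements of some rank $j$. Let $K'$ and $G'$ be the groups of this system. We use the following standard facts (see \cite{Lo} and \cite[\S2]{DV2}). The set $\mathcal O$ is a $G'$-orbit. Its tangent spaces are the sums of Peirce spaces $V_i^1(e)\oplus V_i^{1/2}(e)$, where $e$ is a tripotent of rank $j$. The group $K'$ is transitive on such tripotents. Hence the Gauss image $\Gamma$ of $\mathcal O$ is a compact $G'$-orbit in a Grassmannian of $V_i$. So it is a flag manifold, and in particular it is simply connected.

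The holomorphic map $\gamma([x])=T_xN\cap V_i$ sends an open subset of $\bar N$ submersively into $\Gamma$. By analyticity, it sends all of $\bar N$ into $\Gamma$. Now $\E_i$, with its connection, is the pull-back under $\gamma$ of the bundle of orthogonal complements over $\Gamma$. The holonomy group of the latter bundle is connected, so it equals its local holonomy group. Since $\gamma$ is somewhere a submersion, this group is $\mathrm{Hol}^0(\E_i)$. Therefore $\mathrm{Hol}(\E_i)=\mathrm{Hol}^0(\E_i)\subset K_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Suppose that $s\geq1$. Since $x_1\in T_xN$ for all $x\in N$, the vector field of $\C H^n$ with forward flow
\[
[x]\longmapsto[x-x_1+e^{-\tau}x_1],\qquad \tau\geq0,
\]
is tangent to $\bar N$. Its forward trajectories have finite length. As $\bar N$ is complete, such a trajectory in $\bar N$ exists for all $\tau\geq0$ and converges to a point of $\bar N$. At that point $x_1=0$, contrary to Lemma \ref{lem:vertex}. Hence $s=0$.

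If $r=1$, then $\Phi=\U_k$ by Main Lemma \ref{lem:main}. Assume that $r=t\geq2$, and replace $\bar N$ by its universal cover. By the previous proof, $\Phi$ is a product of $t$ unitary groups, and $\partial/\partial a$ is everywhere tangent to $\bar N$ in suitable Siegel coordinates.

The leaves of the complex line field spanned by $\partial/\partial a$ are complete, being leaves of a foliation of a complete manifold. Each of them is mapped by a local isometry into a half-plane $\{u=\mathrm{const}\}$, which is simply connected. So it is mapped bijectively onto this half-plane. Consequently each leaf meets the real submanifold
\[
P=\{a=\tfrac12(1+|u|^2)\}\subset\bar N
\]
exactly once, and transversally. The map $u$ immerses $P$ as a complex submanifold of $Z$, and $\bar N=C(P)$. In particular, $P$ is simply connected.

We claim that a submanifold $P\subset Z$ is complete if and only if $C(P)$ is complete. On compact subsets of the Siegel domain, the hyperbolic and Euclidean metrics are comparable. A curve of finite length in $P$ lifts, by $a=\frac12(1+|u|^2)$, to a curve of finite length in $C(P)$. Conversely, a curve of finite length in $C(P)$ stays in a compact subset of the Siegel domain. So its $a$-component converges and its projection to $P$ has finite length. The claim follows.

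Thus our $P$ is complete. The distributions $TP\cap Z_j$ are globally defined, and they are parallel because $P$ is locally a product. By de Rham's theorem, $P=P_1\times\dots\times P_t$. The $Z_j$-component of the immersion depends only on the $j$-th factor, so the immersion is a product too. This gives (2).

The claim also shows that all cylinders as in (2) are complete. Finally, the curve $z\mapsto(z,z^2,\dots,z^{k+1})$ is complete, irreducible and full in $\C^{k+1}$. Its normal holonomy is $\U_k$ by \cite[Theorem 2]{CDO}. So all values of the $k_j$ occur.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The nullity space of $N$ at $x$ contains the independent vectors $x_0,\dots,x_s$. In case (c) it also contains $\lambda$. Hence $\mu\geq s$, and $\mu\geq s+1$ in case (c). All non-transitive factors are among $K_1,\dots,K_s$, so there are at most $\mu$ of them. If $\mu=0$, then $s=0$ and we are in case (b). The Veronese surface has no relative nullity, so the join of a point with $s$ Veronese surfaces has $\mu=s$ and $s$ non-transitive factors. This proves (i).

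Part (ii) is the case $r=s=1$ of Theorem \ref{thm:local}, with $\bar N_1$ a Mok variety.

By Theorems \ref{thm:local} and \ref{thm:DV}, only the representations in (iii) can occur. Each irreducible one is the normal holonomy of a full projective submanifold. For $\U_k$ one can take the rational normal curve in $\C P^{k+1}$ \cite[Theorem 1]{CDO}, and for the others a Mok variety. Joining a point with finitely many of these submanifolds realizes every product.
\end{proof}

\begin{rem}\label{rem:nonfull}
Let $\bar N\subset\C H^n$ be as in Theorem \ref{thm:local}, and regard it as a submanifold of $\C H^{n+l}$, $l\geq 1$. Its normal bundle becomes $\nu\bar N\oplus(\mathcal L^*)^{\oplus l}$, and its normal holonomy group becomes $\Phi\times S^1$.

Indeed, otherwise the holonomy algebra would be the graph of a character of the Lie algebra of $\Phi$, that is, of a linear combination of the traces on the $E_i$. Let $\alpha^i$ be the $\E_i$-component of the second fundamental form. The Ricci equation would give an identity $\sum c_i|\alpha^i_X|^2=c|X|^2$ on $T\bar N$, with constants not all zero. At a generic point the forms $|\alpha^i_X|^2$ are non-zero. They are supported on pairwise orthogonal subspaces, because the images of the shape operators of $\E_i$ lie in $W_i$. Hence $c\neq0$. Then $\mu=0$ and $r=1$, and $\bar N$ is Einstein by the Gauss equation. But Einstein complex submanifolds of $\C H^n$ are totally geodesic, by a theorem of Umehara \cite{Um}. This contradicts fullness.
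\end{rem}

\end{document}
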